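\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\yy}{\mathsf y}
\newcommand{\nn}{\mathbf n}
\newcommand{\sy}{\mathsf s}
\newcommand{\KK}{\mathsf K}
\newcommand{\F}{\mathcal F}
\newcommand{\Fd}{\dot{\mathcal F}}
\newcommand{\Hd}{\dot{\mathcal H}}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\N}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\ep}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Op}{Op}
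\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title[The diffracted wave on edge manifolds]
{Sharp propagation of singularities and the diffracted wave on edge manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Melrose, Vasy and Wunsch showed that a nonfocusing wave on an edge manifold
carries its strongest singularities along geometric rays, up to an
arbitrarily small loss of Sobolev regularity. We remove the loss, and show
that coisotropic regularity and nonfocusing also cross the edge without loss.
The endpoint result follows from a structure theorem: away from the geometric
rays, the part of the forward fundamental solution that has struck the edge
transversally is a Fourier integral operator. Its amplitude has a complete
expansion in powers and logarithms of the frequency, and the leading term is
given by the half-wave kernel of the fiber at time $\pi$. In particular the
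diffracted front of a point source near the edge is conormal, and we find its
exact regularity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

This paper determines the strength and the form of the wave diffracted by an
edge that is struck transversally. It sharpens the geometric theorem of
Melrose, Vasy and Wunsch \cite{MVW}, whose setting we adopt.

Let $X$ be a compact manifold of dimension $n=1+b+f$ whose boundary is fibered
over $Y$ with fiber $Z$. Here $Y$ and $Z$ are closed, of dimensions $b\ge0$
and $f\ge1$. We give $X$ an edge metric. By \cite[Proposition~2.1]{MVW} it
can be written in a collar as
\begin{equation}\label{metric}
g=dx^2+h(x,y,dy)+xh'(x,y,z,dy)+x^2k(x,y,z,dy,dz),
\end{equation}
with smooth coefficients. At $x=0$, $h$ gives a metric $h_0$ on $Y$, and $k$
gives a metric $k_y$ on the fiber over $y$. Put
\[
\nu_y=\big(\Delta_{k_y}+(f-1)^2/4\big)^{1/2}.
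\]
Let $\Delta\ge0$ be the Friedrichs Laplacian of $g$, and let $\D_s$ be the
domain of $(1+\Delta)^{s/2}$. On $M=\RR\times X$ set $\Box=\pa_t^2+\Delta$.
A solution of $\Box u=0$ is \emph{admissible} if it lies in $C(\RR;\D_s)$ for
some $s$. The forward solution operator is
\[
Ev(t)=\int_{-\infty}^t\frac{\sin((t-t')\sqrt\Delta)}{\sqrt\Delta}\,v(t')\,dt'.
\]

Write $\yy=(t,y)$ for the variables along the edge and $\theta=(\tau,\eta)$
for their duals. The hyperbolic set $\Hd$ consists of the points
$q=(\yy,\theta)$, taken modulo dilations, at which
\[
\kappa(y,\theta)^2:=\tau^2-|\eta|_{h_0}^2>0.
\]
Each point $p=(q,z)$ over $q$ is the end of one incoming and one outgoing null
bicharacteristic. We denote short interior segments of these rays, ending at
$p$, by $\F_{-,p}$ and $\F_{+,p}$. The signs $-,+$ stand for the subscripts
$I,O$ of \cite{MVW}. The unions over $z$ are denoted $\Fd_{\pm,q}$, and the
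unions over all $p$ are the coisotropic manifolds $\F_\pm$. Points $(q,z)$ and
$(q,z')$ are \emph{geometrically related} if a geodesic of $k_y$ of length
$\pi$ joins $z$ to $z'$.

Let $\A_\pm$ be the algebra generated by the first order pseudodifferential
operators on $M^\circ$ whose principal symbols vanish on $\F_\pm$. It contains
the operators of order zero and is closed under adjoints. Relative to $H^s$,
a distribution $u$ is \emph{coisotropic} at $\rho\in\F_\pm$ if
$\A_\pm Au\subset H^s$ for some $A\in\Psi^0$ elliptic at $\rho$. It is
\emph{nonfocusing} at $\rho$ if, for some such $A$, $Au$ is a finite sum of
terms $Pv$ with $P\in\A_\pm$ and $v\in H^s$. These properties hold on a set if
they hold at each of its points.

\begin{theorem}\label{thm:geo}
Let $q\in\Hd$, and let $u$ be an admissible solution that is nonfocusing
relative to $H^s$ on $\Fd_{-,q}$. Let $p$ lie over $q$. If
$\F_{-,p'}\cap\WF^su=\emptyset$ for every $p'$ geometrically related to $p$,
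then
\[
\F_{+,p}\cap\WF^su=\emptyset.
\]
\end{theorem}

The hypotheses are those of \cite[Theorem~1.3]{MVW}, where the conclusion is
obtained for $\WF^r$ with $r<s$. Corollary~\ref{cor:fund} shows that no order
larger than $s$ is possible. The nonfocusing hypothesis cannot be dropped; see
\cite[\S1.2]{MVW2}.

\begin{theorem}\label{thm:coiso}
Let $u$ be an admissible solution and $q\in\Hd$. Then $u$ is coisotropic
relative to $H^s$ on $\Fd_{-,q}$ if and only if it is so on $\Fd_{+,q}$. The
same is true of nonfocusing.
\end{theorem}

This too was known with a loss of $\epsilon$ derivatives
\cite[\S\S12--13]{MVW}. By Theorem~\ref{thm:coiso}, Theorem~\ref{thm:geo} can
be applied in both directions of time. Hence, if $u$ is nonfocusing relative
to $H^s$ on $\Fd_{-,q}$, then the part of $\WF^su$ in
$\Fd_{-,q}\cup\Fd_{+,q}$ is a union of broken rays $\F_{-,p'}\cup\F_{+,p}$
with $p,p'$ geometrically related.

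Theorem~\ref{thm:geo} comes from a description of the kernel of $E$. In
\S\ref{sec:rays} we construct solutions
\[
\varphi_\pm(w,\theta)=\yy\cdot\theta\pm x\kappa+O(x^2),\qquad
\alpha_\pm(w,\theta)=x^{-f/2}(1+O(x))
\]
of the eikonal equation and of the first transport equation, where $w\in M$.
The ray of $\varphi_\pm$ through $w$ meets the boundary at a point
$(\yy_\pm,z_\pm)$, which we call its \emph{foot}, and
$\yy_\pm=\pa_\theta\varphi_\pm$. The phrase \emph{close to the edge} refers to
a neighborhood of the fiber under $q$ that is fixed in \S\ref{sec:rays}. Its
size is uniform for $q$ in compact subsets of $\Hd$. Complex conjugation
reverses the sign of $\tau$, so we may assume $\tau<0$. We write
$\lambda=-\tau$ and $\hat\theta=\theta/\lambda$.

\begin{theorem}\label{thm:fio}
Suppose that $p_\pm$ lie over $q\in\Hd$ and are not geometrically related.
Let $\rho_\pm\in\F_{\pm,p_\pm}$ be close to the edge. There are conic
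neighborhoods $\Gamma_\pm$ of $\rho_\pm$ with the following property. If
$A_\pm\in\Psi^0(M^\circ)$ are classical and $\WF'(A_\pm)\subset\Gamma_\pm$,
then the kernel of $A_+EA_-$ with respect to $dt\,dg$ is, modulo $C^\infty$,
\begin{equation}\label{kernel}
(2\pi)^{-b-1}\int e^{i\varphi_+(w,\theta)-i\varphi_-(w',\theta)}
a(w,w',\theta)\,d\theta,
\end{equation}
where $a$ is a symbol of order $-1$ with an expansion
\[
a\sim\sum_{j\ge0}\ \sum_{0\le l\le j}
\lambda^{-1-j}(\log\lambda)^l\,a_{jl}(w,w',\hat\theta),
\qquad a_{jl}\in C^\infty.
\]
On the critical set $\yy_+(w,\theta)=\yy_-(w',\theta)$,
\begin{equation}\label{symbol}
\lambda^{-1}a_{00}=\sigma(A_+)\,\sigma(A_-)\,
\frac{\alpha_+(w,\theta)\,\alpha_-(w',\theta)}
{2\kappa(y,\theta)\sqrt{\det h_0(y)}}\;e^{-i\pi\nu_y}(z_+,z_-).
\end{equation}
Here $y$ is the common foot in $Y$, the symbols of $A_\pm$ are evaluated at
$d\varphi_\pm$, and the kernel of $e^{-i\pi\nu_y}$ is taken with respect to
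$dk_y$.
\end{theorem}

Thus $A_+EA_-$ is a Fourier integral operator of order $-\frac32-\frac f2$.
Along unbroken rays the order of $E$ is $-\frac32$. Formula \eqref{symbol}
confirms, for edge metrics, Keller's principle that the diffraction
coefficient depends only on the tangent cone at the point of impact.

Let $u_o=\Delta^{-1/2}\sin(t\sqrt\Delta)\,\delta_o$ and $s_0=1-n/2+f/2$.

\begin{corollary}\label{cor:fund}
Suppose that $(0,o)$ lies under a point of $\F_{-,p_-}$ close to the edge,
where $p_-=(q,z_-)$. Let $p_+=(q,z_+)$ not be geometrically related to $p_-$.
Microlocally near $\F_{+,p_+}$, $u_o$ is a conormal distribution whose order
is $f/2$ less than that of the direct front. Its symbol has a complete
expansion, with leading term given by \eqref{symbol}. Moreover:
\begin{enumerate}
\item $u_o$ lies microlocally in the Besov space $B^{s_0}_{2,\infty}$.
\item If $e^{-i\pi\nu_y}(z_+,z_-)\ne0$, then $\F_{+,p_+}\subset\WF^{s_0}u_o$.
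\item If this kernel vanishes near $(y,z_+,z_-)$, then $u_o$ lies microlocally
in $H^r$ for all $r<s_0+1$.
\end{enumerate}
\end{corollary}

In \cite[Corollary~1.4]{MVW} the diffracted wave is shown to lie in $H^r$ for
$r<s_0$.

Like \cite[Theorem~1.3]{MVW}, our results concern transversal rays only. We
prove nothing about glancing rays or about fibers with boundary, and we do not
give a normal form for the kernel where the diffracted and geometric fronts
meet.

\subsection{Previous results}

The geometrical theory of diffraction is due to Keller \cite{Ke}. Buchal and
Keller \cite{BK} derived it formally for edges by a boundary layer expansion.
For exact cones, Cheeger and Taylor \cite{CT} computed the wave kernel by
separation of variables, and the operator $e^{-i\pi\nu}$ comes from their
work. Yang \cite{Ya} proved polyhomogeneity in that case and identified the
diffraction coefficient with the scattering matrix. G\'erard and Lebeau
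\cite{GL} treated an analytic corner in the plane.

Much is known for general conic metrics, the case $b=0$. Melrose and Wunsch
\cite{MW} proved the geometric theorem with a loss of $\epsilon$ derivatives.
They also proved the conservation of tangential regularity, which is
essentially Theorem~\ref{thm:coiso} for cones, and the conormality of the
diffracted front. Ford and Wunsch \cite{FW} computed the principal symbol of
that front, with an error that is almost half an order lower. Chen \cite{Ch}
constructed the high energy resolvent on a class of non-product cones of
dimension at least three. Hintz \cite{Hi} proved semiclassical propagation
estimates and a diffractive improvement at cone points. He has also developed
a regularity theory for time dependent cone points \cite{Hi2}.

For $b>0$ the closest results are those of \cite{MVW} and their extension to
manifolds with corners \cite{MVW2}. Both end with an interpolation that loses
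$\epsilon$ derivatives, and neither describes the diffracted wave as a
Lagrangian distribution. We know of no earlier proof of
Theorems~\ref{thm:geo}--\ref{thm:fio} for general edge metrics.

\subsection{Proofs and plan of the paper}

We combine two pieces of information. The first is the theorem of \cite{MVW}
itself, which we use and do not reprove. Between rays that are not
geometrically related, it shows that $E$ is smoothing in the directions
transverse to the edge, at the price of a \emph{fixed} power of the frequency
(\S\ref{sec:coiso}). The second is a parametrix, valid to all orders, for
incoming waves that are smooth in those directions
(\S\S\ref{sec:cone}--\ref{sec:wkb}). It gives the exact dependence on the
frequency, but at each order it loses an uncontrolled number of transverse
derivatives. An interpolation lemma, proved in the Appendix, shows that a
complete expansion together with a fixed polynomial bound removes both losses.
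Theorem~\ref{thm:fio} follows in \S\ref{sec:kernel}, and the other results in
\S\S\ref{sec:geo}--\ref{sec:fund}.

The parametrix is a matched expansion in the spirit of \cite{BK}. The
rescaling $r\sim\lambda x$ and the reduction to scattering on an exact cone
are used for cone points in \cite{MW,Ch,Hi}. For edges the cone varies with
$y$, and so do its indicial roots. We therefore make no expansion at the tip
and work only in the form domain, which does not vary.

\section{Rays}\label{sec:rays}

Fix $q\in\Hd$ over $t=0$, $y=y_0$, with $\tau<0$. Restrict $y$ to a small
coordinate ball over which the fibration is trivial. Restrict $\hat\theta$ to
a small ball $\Theta$ about its value at $q$, so that
$\hat\kappa=\kappa/\lambda$ is bounded below. Fix a smooth density $dz$ on $Z$
and write
\[
dg=x^f\mu\,dx\,dy\,dz,\qquad \mu_0=\mu|_{x=0}.
\]
Then $\mu_0\,dz=\sqrt{\det h_0}\,dk_y$. The dual of \eqref{metric} is
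\begin{equation}\label{dual}
\xi^2+H(\eta,\eta)+2B(\eta,\zeta)+x^{-2}K(\zeta,\zeta).
\end{equation}
The coefficients $H,B,K$ are smooth up to $x=0$, where $H$ and $K$ are dual to
$h_0$ and $k_y$. In particular $\pa_zH=O(x)$.

Parametrize null bicharacteristics with $\tau=-1$ by $t$. Set
$\ell=K(\zeta,\zeta)^{1/2}$, so that $\ell=O(x)$. Hamilton's equations give
\begin{equation}\label{ode}
\begin{gathered}
|\dot x|+|\dot y|+|\dot\eta|\le C,\qquad |\dot z|\le C(1+\ell/x^2),\\
|\dot\ell|\le Cx,\qquad \tfrac12\tfrac{d^2}{dt^2}x^2=\hat\kappa^2+O(x).
\end{gathered}
\end{equation}
For the third estimate, note that $x^{-2}\ell^2$ Poisson commutes with
$\ell^2$, and the other contributions to $d\ell^2/dt$ are $O(\ell^2+x\ell)$.
For the last, use $\dot x=\xi$ and $\dot\xi=\ell^2/x^3+O(1)$.

\begin{lemma}\label{lem:phase}
For each $(\yy',z',\theta)$ and each sign there is exactly one null
bicharacteristic with $\pm\xi>0$ along which $(x,\yy,z,\tau,\eta)$ tends to
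$(0,\yy',z',\theta)$. Every null bicharacteristic that reaches $x=0$ with
$\hat\theta\in\Theta$ is one of these. For fixed $\theta$ and small $x$ they
sweep out the graph of $d_w\varphi_\pm$, where
\begin{equation}\label{phase}
\varphi_\pm=\yy\cdot\theta\pm x\kappa(y,\theta)+x^2\psi_\pm(x,y,z,\theta)
\end{equation}
and $\psi_\pm$ is smooth up to $x=0$ and homogeneous of degree one. The foot
map $\pi_\pm=(\yy_\pm,z_\pm)$ is smooth up to $x=0$, $(x,\pi_\pm)$ is a
diffeomorphism near $x=0$, and $\yy_\pm=\pa_\theta\varphi_\pm$.
\end{lemma}

\begin{proof}
Suppose a ray reaches $x=0$ at time $t'$. By \eqref{ode}, $x$ is comparable to
$|t-t'|$, $\ell=O(x^2)$, and $z$ has a limit. So $\vartheta=\zeta/x^2$ is
bounded, and $x$ may be used as the parameter. Solve the characteristic
equation for $\xi$ and put $\mathsf u=(t,y,z,\eta)$. Since $\pa_zH=O(x)$,
Hamilton's equations take the form
\[
\frac{d\mathsf u}{dx}=\cR(x,\mathsf u,\vartheta),\qquad
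\frac{d(x^2\vartheta)}{dx}=x\cR_0(\mathsf u)+x^2\cR_1(x,\mathsf u,\vartheta)
\]
with smooth $\cR,\cR_0,\cR_1$. The bounded solutions are those of
\[
\mathsf u(x)=\mathsf u(0)+x\int_0^1\cR\big|_{sx}\,ds,\qquad
\vartheta(x)=\int_0^1(s\cR_0+s^2x\cR_1)\big|_{sx}\,ds .
\]
Regard this as an equation in $C([0,1])$ for the function
$s\mapsto(\mathsf u,\vartheta)(sx)$, with parameters $x$ and $\mathsf u(0)$.
At $x=0$ it has a unique solution, and its linearization is triangular with
identities on the diagonal. The implicit function theorem gives existence,
uniqueness, and smoothness in $(x,\mathsf u(0))$.

For fixed $\theta$ the map $(x,\yy',z')\mapsto(x,\yy,z)$ is the identity at
$x=0$. This defines $\pi_\pm$. Pull back the canonical one-form to the manifold
swept out by the rays. There it is invariant under the Hamilton flow and
annihilates the flow direction. It is smooth up to $x=0$, where $\zeta=0$.
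Hence it equals $\theta\cdot d\yy'$, and we set
$\varphi_\pm=\theta\cdot\yy_\pm$. At $x=0$ we have $\xi=\pm\kappa$, which gives
\eqref{phase}. Differentiating the eikonal equation shows that
$\pa_\theta\varphi_\pm$ is constant on rays, and it equals $\yy$ at $x=0$.
\end{proof}

Thus $\F_\pm=\{(w,d_w\varphi_\pm(w,\theta))\}$ locally. We now fix
\[
\Omega=\{|t|+x+|y-y_0|<\delta_0\}
\]
and call the points over $\Omega$ \emph{close to the edge}. Everything below
takes place within a time $O(\delta_0)$. By the first estimate in \eqref{ode},
we can take $\delta_0$ so small that the rays which occur stay in the region
where Lemma~\ref{lem:phase} holds.

Let $V_\pm$ be the gradient of $\varphi_\pm/\lambda$ with respect to
$-dt^2+g$. By \eqref{dual} and \eqref{phase} it is smooth up to $x=0$. It is
tangent to the rays, with $V_\pm t=1$ and $V_\pm x=\pm\hat\kappa+O(x)$. Define
$\alpha_\pm>0$ by
\begin{equation}\label{alpha}
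\dv(\alpha_\pm^2V_\pm)=0,\qquad x^{f/2}\alpha_\pm\to1\text{ as }x\to0 .
\end{equation}
Since $\dv V_\pm-f(V_\pm x)/x$ is smooth, so is $x^{f/2}\alpha_\pm$. With
$Q_\pm=\alpha_\pm^{-1}\circ\Box\circ\alpha_\pm$ we have
\begin{equation}\label{wkb}
\Box(e^{i\varphi_\pm}\alpha_\pm a)
=e^{i\varphi_\pm}\alpha_\pm(-2i\lambda V_\pm+Q_\pm)a .
\end{equation}
Both $xV_\pm$ and $x^2Q_\pm$ are b-differential operators, that is,
polynomials in $x\pa_x,\pa_\yy,\pa_z$ with smooth coefficients. Modulo $x$
times such operators,
\begin{equation}\label{normal}
xV_\pm\equiv\pm\hat\kappa\,x\pa_x,\qquad
x^2Q_\pm\equiv-x^2\pa_x^2+\nu_y^2-\tfrac14 .
\end{equation}

The next fact is well known (see the introduction of \cite{MVW}). We include
a proof.

\begin{lemma}\label{lem:limit}
Let $p_\pm=(q,z_\pm)$ and let $\rho_\pm\in\F_{\pm,p_\pm}$ be close to the
edge. Suppose there are null bicharacteristic segments over $M^\circ$ whose
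endpoints converge to $\rho_-$ and $\rho_+$. Then $p_\pm$ are geometrically
related.
\end{lemma}

\begin{proof}
The segments converge to $\F_{-,p_-}$ for $t<0$ and to $\F_{+,p_+}$ for $t>0$.
Let $x_j$ be the minimum of $x$ on the $j$th segment, attained at $t_j$. Then
$x_j\to0$, $t_j\to0$, and $(y,\eta)(t_j)$ tends to its value at $q$. Since
$\xi(t_j)=0$, $\ell(t_j)/x_j$ tends to $\hat\kappa(q)>0$.

Substitute $t=t_j+x_js$, $x=x_j\tilde x$, $\zeta=x_j\tilde\zeta$. Hamilton's
equations then converge to those of the exact cone
$d\tilde x^2+\tilde x^2k_{y_0}$. Along a subsequence the solutions converge,
locally uniformly in $s$, to a geodesic of that cone with
$\tilde x^2=1+\hat\kappa^2s^2$. Its projection to $Z$ is a geodesic of length
$\int\hat\kappa(1+\hat\kappa^2s^2)^{-1}ds=\pi$.

By \eqref{ode}, $x\ge c|t-t_j|$ and $\ell\le C(x_j+|t-t_j|^2)$. The variation
of $z$ over $Rx_j\le|t-t_j|\le\delta$ is therefore at most
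$C(R^{-1}+\delta)$. Let $j\to\infty$, and then $R\to\infty$ and $\delta\to0$.
This shows that the ends of the geodesic in $Z$ are $z_-$ and $z_+$.
\end{proof}

\section{Coisotropic regularity}\label{sec:coiso}

Pseudodifferential operators on $M^\circ$ will be classical, with compactly
supported kernels, and Sobolev norms are taken over compact subsets of
$M^\circ$. By the spectral theorem and interior elliptic regularity, $E$ maps
$H^s_{\mathrm{comp}}(M^\circ)$ to $H^s_{\mathrm{loc}}(M^\circ)$ for every $s$.
If $v$ is a distribution with compact support in $M^\circ$, then after that
support $Ev$ agrees with an admissible solution.

We use the following results of \cite{MVW}: Theorem~1.1 there (with \S9 for
$s=\infty$), and Theorem~1.3.

\begin{theorem}[Melrose--Vasy--Wunsch]\label{thm:mvw}
Let $u$ be an admissible solution and $q\in\Hd$.
\begin{enumerate}
\item For $s\in\RR\cup\{\infty\}$, if $\Fd_{-,q}\cap\WF^su=\emptyset$, then
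$\Fd_{+,q}\cap\WF^su=\emptyset$.
\item Under the hypotheses of Theorem~\ref{thm:geo},
$\F_{+,p}\cap\WF^ru=\emptyset$ for all $r<s$.
\end{enumerate}
\end{theorem}

We need part (2) as an operator bound, with neighborhoods that do not depend
on the order of the operator in $\A_-$.

\begin{proposition}\label{prop:apriori}
Let $\rho_\pm$ be as in Theorem~\ref{thm:fio}. There are conic neighborhoods
$\Gamma_\pm$ of $\rho_\pm$ such that $A_+EP$ is bounded on $H^s$ for all $s$,
whenever $A_+\in\Psi^0$, $P\in\A_-$, $\WF'(A_+)\subset\Gamma_+$ and
$\WF'(P)\subset\Gamma_-$.
\end{proposition}

\begin{proof}
The geometric relation is closed. Together with Lemma~\ref{lem:limit}, this
lets us choose $\Gamma_\pm$ with two properties. No outgoing ray through
$\Gamma_+$ is geometrically related to an incoming ray through $\Gamma_-$, and
no null bicharacteristic over $M^\circ$ joins $\Gamma_-$ to $\Gamma_+$. Modulo
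a smoothing operator, $P$ is supported near the base point of $\rho_-$. Let
$v\in H^s$ and $u=EPv$. By the closed graph theorem it suffices to show that
$u\in H^s$ at each $\rho\in\Gamma_+$.

If $\rho$ is not characteristic, this follows from ellipticity. If $\rho$ is
characteristic and not in $\F_+$, its backward bicharacteristic misses the
edge, by Lemma~\ref{lem:phase}. It also misses $\Gamma_-$, and it reaches the
region where $u=0$. So $\rho\notin\WF u$, by H\"ormander's propagation
theorem.

Let $\rho\in\F_{+,\tilde p}$, with $\tilde p$ over $\tilde q$. The incoming
rays related to $\tilde p$ miss $\Gamma_-$, so $u$ is smooth along them. By
Theorem~\ref{thm:mvw}(2) it remains to show that $u$ is nonfocusing relative
to $H^{s+1}$ on $\Fd_{-,\tilde q}$.

Take a compact segment of one of these rays that starts before the support of
$Pv$. Since $\F_-$ is invariant under the flow, it has defining functions of
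degree one near the segment that are constant along the flow. Solving the
transport equations for the lower order terms gives generators $M_i$ of $\A_-$
there such that $[\Box,M_i]$ is microlocally smoothing. Near the segment,
$Pv=\sum M^\gamma v_\gamma$ microlocally. The sum is finite, and the
$v_\gamma\in H^s$ are supported near the support of $Pv$. By the propagation
theorem, $u-\sum M^\gamma Ev_\gamma$ is smooth along the segment and
$Ev_\gamma\in H^{s+1}$ there. This is the nonfocusing condition.
\end{proof}

Let $S^m$ denote the symbols $a(w,\theta)$ of order $m$ that vanish for
$\lambda<2$ and have compact support in $w\in\Omega\cap M^\circ$ and in
$\hat\theta\in\Theta$. For $F\in\mathcal S'(\RR^{1+b})$ set
\[
\Op_\pm(a)F(w)=(2\pi)^{-b-1}\int e^{i\varphi_\pm(w,\theta)}a(w,\theta)
\hat F(\theta)\,d\theta .
\]
Write $\omega=(x,z)$. When $\omega$ is confined to a small coordinate box, we
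regard the box as a subset of $\TT=(\RR/2\pi\mathbb Z)^{f+1}$. We put
$e_\nn=e^{i\nn\cdot\omega}$ for $\nn\in\mathbb Z^{f+1}$.

\begin{lemma}\label{lem:op}
Let $a\in S^m$.
\begin{enumerate}
\item For $P\in\A_\pm$, the operator $P\Op_\pm(a)$ maps $H^s(\RR^{1+b})$ to
$H^{s-m}(M^\circ)$. Its norm is bounded by a seminorm of $a$.
\item Suppose that $a$ and $A\in\Psi^0$ are supported over a coordinate box,
and that $\WF'(A)$ lies in a small conic neighborhood of a point of $\F_-$.
For each multi-index $\gamma$ there are finitely many $P_i\in\A_-$, with
$\WF'(P_i)\subset\WF'(A)$, and $a_i\in S^m$, such that
\[
\nn^\gamma A(e_\nn e^{i\varphi_-}a)=\sum_iP_i(e_\nn e^{i\varphi_-}a_i)
\quad\text{for all }\nn .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $P\in\Psi^k$, then $e^{-i\varphi_\pm}P(e^{i\varphi_\pm}a)$ is a symbol of
order $m+k$. It depends continuously on $a$, and its leading term is
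$\sigma(P)(w,d\varphi_\pm)a$. For a generator of $\A_\pm$ this term vanishes,
so the order does not increase. This reduces (1) to the case where $P$ is the
identity and $s=m=0$. For fixed $\omega$ we then have a Fourier integral
operator in $\yy$ of order zero with $\det\pa_\yy\pa_\theta\varphi_\pm\ne0$.
It is bounded on $L^2$, uniformly in $\omega$.

For (2), define symbols $m_i$ of order one by
$m_i(w,d_\yy\varphi_-)=\pa_{\omega_i}\varphi_-$, and put
$M_i=D_{\omega_i}-m_i(w,D_\yy)$. Since $m_i(w,D_\yy)$ commutes with $e_\nn$,
\[
M_i(e_\nn e^{i\varphi_-}a)=e_\nn e^{i\varphi_-}(\nn_ia+a'),
\]
with $a'\in S^m$ independent of $\nn$. Iterate this identity and apply $A$.
Since $\tau\ne0$ on $\WF'(A)$, the products $AM_{i_1}\cdots M_{i_k}$ are
pseudodifferential operators on $M^\circ$. (This is
\cite[Theorem~18.1.35]{Ho}, whose proof applies to any number of parameters.)
They lie in $\A_-$, because the symbols of the $M_i$ vanish on $\F_-$.
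\end{proof}

\section{The model cone}\label{sec:cone}

Give $(0,\infty)_r\times Z$ the measure $r^f\,dr\,dz$. Let $\Q$ be the
completion of $C_c^\infty$ in the norm
\[
\|U\|_\Q^2=\|U\|^2+\|\pa_rU\|^2+\|r^{-1}d_zU\|^2 .
\]
Its antidual $\Q^*$ is a space of distributions. Let $\Delta_y$ be the
Laplacian of $dr^2+r^2k_y$ and put $\N_y=\mu_0(\Delta_y-1)$. This operator is
in divergence form with respect to $r^fdr\,dz$. It is therefore a smooth
family of bounded maps $\Q\to\Q^*$. We have
\begin{equation}\label{conj}
\N_y(r^{-f/2}e^{\pm ir}a)=\mu_0r^{-f/2}e^{\pm ir}
\big(-a''\mp2ia'+r^{-2}(\nu_y^2-\tfrac14)a\big).
\end{equation}

Let $S_r^m$ denote the symbols of order $m$ in $r\ge1$ with values in
$C^\infty(Z)$. We use four Fr\'echet spaces of functions that are smooth for
$r>0$.
\begin{itemize}
\item $U\in\X^\sharp$ if $U$ lies in $\Q$ near $r=0$ and
$r^{f/2}e^{-ir}U\in\phi+S_r^{-1}$ for some $\phi\in C^\infty(Z)$. We call
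$\phi$ the \emph{outgoing coefficient} of $U$.
\item $F\in\Y^\sharp$ if $F$ lies in $\Q^*$ near $r=0$ and
$r^{f/2}e^{-ir}F\in S_r^{-2}$.
\item $\X$ and $\Y$ consist of the elements of $\X^\sharp$ and $\Y^\sharp$
that lie in $S_r^{-\infty}$.
\end{itemize}

\begin{lemma}\label{lem:model}
The map $\N_y:\X^\sharp\to\Y^\sharp$ is bijective. If $F\in\Y^\sharp$ depends
smoothly on $y$ and on further parameters, so does $\N_y^{-1}F$.
\end{lemma}

\begin{proof}
Let $\nu$ be an eigenvalue of $\nu_y$. In the corresponding mode, the
solutions of $\N_yU=0$ that lie in $\Q$ near $r=0$ are the multiples of
$r^{-(f-1)/2}J_\nu(r)$. This includes the case $f=1$, $\nu=0$. These solutions
are not outgoing, so $\N_y$ is injective.

We construct the inverse, with estimates that are locally uniform in $y$. The
first Dirichlet eigenvalue of $\{r<1\}$ is at least the square of the first
zero of $J_0$, and so exceeds $1$. Hence the Lax--Milgram lemma solves
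$\N_yU=F$ on $\{r<1\}$. After cutting off this solution and subtracting it, we
may assume that $F$ is supported in $r\ge\frac12$.

Put $\mathsf h=\sqrt{\pi r/2}\,H^{(1)}_\nu(r)$,
$\mathsf j=\operatorname{Re}\mathsf h$ and $m=|\mathsf h|$. The outgoing
Green's function of $-\pa_r^2+r^{-2}(\nu^2-\frac14)-1$ is
$G=i\,\mathsf j(r_<)\mathsf h(r_>)$. We claim that
\begin{equation}\label{green}
|G(r,r')|\le2+2\nu .
\end{equation}
By \cite[\S13.74]{Wa}, $m\le1$ if $\nu\le\frac12$, which settles that case. If
$\nu>\frac12$, the same reference shows that $m$ is decreasing and that
$m^2\le r(r^2-\nu^2)^{-1/2}$ for $r>\nu$. The Wronskian identity gives
$\mathsf j=m\sin\int_0^rm^{-2}$, and $\int_0^rm^{-2}\le r/m(r)^2$. Thus, for
$r\le r'$,
\[
|G(r,r')|\le|\mathsf j(r)|\,m(r)\le\min(r,m(r)^2)\le\max(2\nu,2).
\]

Write a mode of $\mu_0^{-1}F$ as $r^{-f/2}e^{ir}F_\nu(r)$, and define $a_\nu$
by
\[
e^{ir}a_\nu(r)=\int G(r,r')e^{ir'}F_\nu(r')\,dr' .
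\]
Every $S^{-2}$ seminorm of $F_\nu$ is $O(\nu^{-\infty})$. By \eqref{green},
$\sup|a_\nu|=O(\nu^{-\infty})$. The formula for $G$ also shows that
$a_\nu'\to0$ as $r\to\infty$. By \eqref{conj},
\[
a_\nu''+2ia_\nu'=R_\nu:=r^{-2}(\nu^2-\tfrac14)a_\nu-F_\nu,\qquad
a_\nu'(r)=-\int_0^\infty e^{2is}R_\nu(r+s)\,ds .
\]
Differentiating the second identity gives $a_\nu^{(k)}=O(r^{-k})$ by
induction. The first then gives $a_\nu'\in S^{-2}$. Each estimate costs only a
power of $\nu$, so the modes can be summed. Near $r=0$ the sum converges in
$\Q$, because on $\{r<\frac14\}$ the energy of a solution is bounded by its
$L^2$ norm on $\{r<\frac12\}$. This produces $\N_y^{-1}F\in\X^\sharp$.

The maps $\N_y^{-1}$ are thus locally equicontinuous, and
$\N_y:\X^\sharp\to\Y^\sharp$ is smooth in $y$. The identity
$\N_{y'}^{-1}-\N_y^{-1}=\N_{y'}^{-1}(\N_y-\N_{y'})\N_y^{-1}$ gives
differentiability in $y$, and iteration gives smoothness.
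\end{proof}

\begin{lemma}\label{lem:model2}
\ \begin{enumerate}
\item If $U\in\X^\sharp$ has outgoing coefficient zero and $\N_yU\in\Y$, then
$U\in\X$. The same holds for smooth families.
\item Suppose that $U$ lies in $\Q$ near $r=0$, that $\N_yU=0$, and that
$r^{f/2}U=e^{-ir}\phi_-+e^{ir}\phi_++O(r^{-1})$. Then
$\phi_+=-ie^{-i\pi\nu_y}\phi_-$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $U=r^{-f/2}e^{ir}a$ and suppose $a\in S_r^{-k}$, $k\ge1$. By
\eqref{conj}, $a'\in S_r^{-k-2}$, so $a\in S_r^{-k-1}$. For (2), each mode is
a multiple of $r^{-(f-1)/2}J_\nu(r)$, and
$J_\nu(r)=\sqrt{2/\pi r}\,\big(\cos(r-\pi\nu/2-\pi/4)+O(r^{-1})\big)$.
\end{proof}

\section{Reflection of WKB waves}\label{sec:wkb}

The result of this section holds in all outgoing directions, geometric or not.

\begin{proposition}\label{prop:wkb}
Let $\beta\in S^0$ with $\beta\sim\sum\lambda^{-j}\beta_j(w,\hat\theta)$.
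There are smooth functions $d_j^-$ and $d_{jl}^+$ of $(w,\hat\theta)$ such
that, for each $N$ and all large $J$,
\[
\lambda E(e^{i\varphi_-}\beta)=e^{i\varphi_-}\sum_{j<J}\lambda^{-j}d_j^-
+e^{i\varphi_+}\sum_{l\le j<J}\lambda^{-j}(\log\lambda)^ld_{jl}^+
+O(\lambda^{-N})
\]
in $L^2_{\mathrm{loc}}(\Omega\cap M^\circ)$, uniformly in $\hat\theta$.
Moreover
\begin{equation}\label{lead}
d_{00}^+=\alpha_+\cdot(-ie^{-i\pi\nu_y}\phi_-)\circ\pi_+,
\end{equation}
where $\phi_-(\yy,z,\hat\theta)$ is defined by
\begin{equation}\label{flux}
\phi_-\,\hat\kappa\,\mu_0\,d\yy\,dz=\tfrac i2\,(\pi_-)_*(\beta_0\alpha_-\,dt\,dg).
\end{equation}
\end{proposition}

\begin{proof}
We work in $t<\delta_0$. All functions depend smoothly on $\hat\theta$. Choose
a compact set $\KK\subset\RR^{1+b}$, within $O(\delta_0)$ of $(0,y_0)$, that
contains $\yy_-(w,\theta)$ for all $(w,\theta)\in\supp\beta$.

\emph{Step 1: the outer solutions.} In view of \eqref{wkb}, consider the
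transport equations
\begin{equation}\label{transport}
2iV_\pm a_j=Q_\pm a_{j-1}-\alpha_\pm^{-1}\beta_j,\qquad a_{-1}=0,
\end{equation}
where $\beta_j$ is omitted for the sign $+$. For the sign $-$, take the
solutions that vanish on each ray before it enters the support of $\beta$.
Then $a_0|_{x=0}$ is the integral of $\frac i2\beta_0\alpha_-^{-1}\,dt$ along
the ray. By \eqref{alpha}, in flow coordinates the density
$\alpha_-^2\,dt\,dg$ is the product of $dt$ and the density
$\hat\kappa\mu_0\,d\yy\,dz$ at the foot. So $a_0|_{x=0}$ is the function
$\phi_-$ in \eqref{flux}. For the sign $+$, let $\phi(\yy,z,\hat\theta)$ be any
smooth function supported in $\yy\in\KK$. Take $a_0=\phi\circ\pi_+$, and take
any solutions $a_j$ that are supported in $\pi_+^{-1}(\KK\times Z)$.

In both cases
\[
a_j\in\cP_j:=\sum_{l\le j}x^{l-j}(\log x)^l\,C^\infty .
\]
Indeed b-differential operators preserve $\cP_{j-1}$, so the right side of
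\eqref{transport} lies in $x^{-2}\cP_{j-1}$. In the coordinates $(x,\pi_\pm)$,
$V_\pm$ is a smooth nonvanishing multiple of $\pa_x$. By Taylor's formula it
suffices to integrate two kinds of terms, with $l\le j-1$. The first is
$x^{k-1}(\log x)^l$ with $l-j\le k\le0$. Its integral lies in $\cP_j$, since
the power of the logarithm rises only when $k=0$. The second is
$(\log x)^lc(x)$ with $c$ smooth, whose integral is
$x\int_0^1(\log x+\log s)^lc(sx)\,ds\in\cP_j$.

Introduce the variables
\[
r=\kappa(y,\theta)\,x,\qquad \ep=1/r,\qquad \varsigma=x\log x .
\]
Then $\lambda^{-j}a_j=\ep^j\mathbf a_j(x,\varsigma,\yy,z,\hat\theta)$ with
$\mathbf a_j$ smooth. Form a Borel sum
$\mathbf a=\sum\chi_j(\ep)\ep^j\mathbf a_j$, with cutoffs $\chi_j$ supported
in $\ep\le1$. It is a smooth function of $(\ep,x,\varsigma)$ and of the other
variables. Set
\[
W_\pm=e^{i\varphi_\pm}\alpha_\pm\,\mathbf a(1/r,x,x\log x),\qquad
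W_\pm^0=r^{-f/2}e^{\pm ir}\,\mathbf a(1/r,0,0).
\]
We write $W_+(\phi)$ and $W_+^0(\phi)$ to indicate the initial value; linearity
in $\phi$ is not needed. These functions vanish for $r<1$. Also
$W_+^0(\phi)\in\X^\sharp$, with outgoing coefficient $\phi$. In $t<\delta_0$
the $W_\pm$ are supported within $O(\delta_0)$ of the edge, and they vanish for
$t\ll0$.

\emph{Step 2: the errors.} Let $\mathbf X$ and $\mathbf Y$ be the spaces of
smooth functions of $(\yy,\hat\theta)$, supported in $\yy\in\KK$, with values
in $\X$ and $\Y$. Fix a cutoff $\chi(x)$ equal to $1$ near $0$, and set
\[
\iota F=\chi(x)\,\kappa^{f/2}e^{i\yy\cdot\theta}F(\kappa x,\yy,z,\hat\theta),
\qquad \cL=\kappa^{-2}\mu\,\Box .
\]
Errors are measured in $L^2((-\infty,\delta_0);\D_1^*)$, where distributions
act on $\D_1$ through the density $x^fdx\,dy\,dz$. For $F\in\mathbf Y$ the
norm of $\iota F$ is $O(\lambda^{C_0})$, with $C_0$ independent of $F$. We
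write $\approx$ for an expansion whose remainders are $O(\lambda^{-N})$ in
this norm, for any $N$, once enough terms are taken. We claim that
\begin{align}
\cL\,\iota U&\approx\iota\N_yU+\sum_{j\ge1}\lambda^{-j}\iota F_j
\qquad(U\in\mathbf X),\label{err1}\\
\cL W_+&\approx\iota\N_yW_+^0+\sum_{j\ge1}\sum_{l\le j}
\lambda^{-j}(\log\lambda)^l\,\iota F_{jl},\label{err2}
\end{align}
where $\N_yU$, $\N_yW_+^0$, $F_j$ and $F_{jl}$ lie in $\mathbf Y$. We also
claim that $\cL W_--\kappa^{-2}\mu\lambda e^{i\varphi_-}\beta$ has an expansion
of the form \eqref{err2}, with leading term $\iota\N_yW_-^0$.

To prove \eqref{err1}, write $\mu\Box$ in divergence form using \eqref{dual}.
Pass to the variable $r$ and conjugate by $\kappa^{f/2}e^{i\yy\cdot\theta}$.
Then $\cL$ becomes a finite sum of terms
\[
\lambda^{-k}\,L_1^{t}\circ c(r/\kappa,y,z,\hat\theta)\circ L_2,\qquad
L_i\in\{1,\ \pa_r,\ r^{-1}\pa_z,\ r\pa_r,\ \pa_z,\ \pa_\yy\},
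\]
with $k\ge0$ and $c$ smooth. Transposes are taken with respect to
$r^fdr\,dz\,d\yy$. Near $r=0$, $L_2$ maps smooth $\Q$-valued functions of
$\yy$ to smooth $L^2$-valued ones, and $L_1^t$ maps these to smooth
$\Q^*$-valued ones. Expand $c$ by Taylor's formula in its first argument. The
powers of $r$ that arise are harmless, because $U$ decreases rapidly, and for
the same reason derivatives of $\chi$ contribute $O(\lambda^{-\infty})$. The
term of order $\lambda^0$ is
$\mu_0\big(\Delta_y+\kappa^{-2}(|\eta|_{h_0}^2-\tau^2)\big)=\N_y$.

We turn to $W_\pm$. Where $x$ is bounded below, the errors are
$O(\lambda^{-\infty})$ by \eqref{transport}. Near $x=0$ we have $\beta=0$, and
\eqref{wkb} gives
\[
\cL W_\pm=\mu\,e^{i\varphi_\pm}\alpha_\pm\,\mathbf e(1/r,x,x\log x),\qquad
\mathbf e=\big(-2i\hat\kappa^{-1}\ep\,xV_\pm+\ep^2x^2Q_\pm\big)\mathbf a .
\]
Here b-vector fields act on $\mathbf a$ by the chain rule. For instance
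$x\pa_x$ acts as $x\pa_x-\ep\pa_\ep+(x+\varsigma)\pa_\varsigma$. So
$\mathbf e$ is smooth. By \eqref{transport}, its Taylor coefficients at
$\ep=0$ vanish on the curve $\varsigma=x\log x$. Subtracting a Borel sum of
them does not change $\mathbf e$ on that curve. We may therefore assume that
$\mathbf e$ vanishes to infinite order at $\ep=0$. Now
\[
\cL W_\pm=\kappa^{f/2}e^{i\yy\cdot\theta}\,r^{-f/2}e^{\pm ir}\cdot
\mu\,(x^{f/2}\alpha_\pm)\,e^{ix^2\psi_\pm}\,\mathbf e(1/r,x,\varsigma),
\]
where
\[
x=\frac r{\lambda\hat\kappa},\qquad
\varsigma=x(\log r-\log\hat\kappa-\log\lambda),\qquad
x^2\psi_\pm=\frac{r^2\,\psi_\pm(x,y,z,\hat\theta)}{\lambda\hat\kappa^2}.
\]
Apply Taylor's formula in these three quantities. Each factor $\log\lambda$
comes with a factor $\lambda^{-1}$. The coefficients and the remainders
decrease rapidly in $r$, by the flatness of $\mathbf e$, and vanish for $r<1$.
The coefficients are computed at $x=0$, where $\pi_\pm$ is the identity, so
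they are supported in $\yy\in\KK$. By \eqref{normal} and \eqref{conj}, the
leading coefficient is $\N_yW_\pm^0$. This proves the claims.

\emph{Step 3: iteration.} Given $F\in\mathbf Y$, let $\phi$ be the outgoing
coefficient of $\N_y^{-1}F$. By Lemmas~\ref{lem:model}
and~\ref{lem:model2}(1), $U=\N_y^{-1}F-W_+^0(\phi)$ lies in $\mathbf X$. Thus,
by \eqref{err1} and \eqref{err2},
\[
\cL\big(W_+(\phi)+\iota U\big)\approx\iota F+
\sum_{j\ge1}\sum_{l\le j}\lambda^{-j}(\log\lambda)^l\,\iota F_{jl}.
\]
Start from $W_-$ and remove the error terms one at a time, in order of
increasing $j$. The condition $l\le j$ is preserved. We obtain
\[
u_J=W_-+\sum_{l\le j<J}\lambda^{-j}(\log\lambda)^l
\big(W_+(\phi_{jl})+\iota U_{jl}\big),
\]
for which $\Box u_J-\lambda e^{i\varphi_-}\beta$ is $O(\lambda^{-J+C})$ in
$L^2((-\infty,\delta_0);\D_{-1})$, with $C$ independent of $J$. Now $u_J$ is
smooth in $t$ with values in $\D_1$, and it vanishes for $t\ll0$. By Duhamel's
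formula, $u_J-\lambda E(e^{i\varphi_-}\beta)$ is $O(\lambda^{-J+C})$ in
$L^2(\{t<\delta_0\})$.

On compact subsets of $M^\circ$ the terms $\iota U_{jl}$ are
$O(\lambda^{-\infty})$, and
$W_\pm\sim e^{i\varphi_\pm}\alpha_\pm\sum\lambda^{-j}a_j$. This gives the
expansion. Finally, the first step of the iteration arranges that
$\N_y(W_-^0+W_+^0(\phi_{00})+U_{00})=0$. By Lemma~\ref{lem:model2}(2),
$\phi_{00}=-ie^{-i\pi\nu_y}\phi_-$, which is \eqref{lead}.
\end{proof}

\section{The diffracted kernel}\label{sec:kernel}

Let $p_\pm$ be any two points over $q$, and let $\rho_\pm\in\F_{\pm,p_\pm}$ be
close to the edge. Let $A_\pm\in\Psi^0$ be microsupported in small conic
neighborhoods of $\rho_\pm$. Modulo smoothing operators, we may assume that
they are supported near the base points. Put $T=A_+EA_-$.

We first resolve the identity into incoming WKB waves. For a classical
$c\in S^0$ consider
\[
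Iv(\yy,\omega)=(2\pi)^{-b-1}\iint
e^{i\varphi_-(\yy,\omega,\theta)-i\varphi_-(\yy',\omega,\theta)}
c(\yy',\omega,\theta)\,v(\yy',\omega)\,d\yy'\,d\theta .
\]
This is a pseudodifferential operator in $\yy$, with parameter $\omega$. Its
principal symbol is $c/|\det\pa_\yy\pa_\theta\varphi_-|$. Choose $c$ so that
the full symbol is $1$ near the projection of $\WF'(A_-)$. Then
$A_-(I-\operatorname{Id})$ is smoothing, as in
\cite[Theorem~18.1.35]{Ho}.

Let $\chi\in S^0$ be classical, and equal to $1$ whenever $w$ is near the
support of $A_-$ and $\theta$ is in the support of $c$. For
$\phi\in C^\infty(\TT)$ define
\[
\sy[\phi](w,\theta)=e^{-i\varphi_+(w,\theta)}\,
T\big(\phi(\omega)\chi e^{i\varphi_-}\big)(w),\qquad \sy_\nn=\sy[e_\nn].
\]
Expand the $\yy'$ integral in $I$ as a Fourier series in $\omega$. Modulo a
smoothing operator, this gives
\begin{equation}\label{series}
T=(2\pi)^{-f-1}\sum_\nn\Op_+(\sy_\nn)\,\Op_-(e_\nn\bar c)^*,
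\end{equation}
where the adjoint is taken with respect to the coordinate measures.

\begin{proposition}\label{prop:symbols}
Each seminorm of $\sy_\nn$ in $S^{-1}$ grows at most polynomially in $\nn$.
Suppose in addition that $p_\pm$ are not geometrically related, and that
$\WF'(A_\pm)\subset\Gamma_\pm$ as in Proposition~\ref{prop:apriori}. Then these
seminorms decrease rapidly, and the kernel
\[
\sy(w,\omega',\theta)=(2\pi)^{-f-1}\sum_\nn\sy_\nn(w,\theta)\,
\overline{e_\nn(\omega')}
\]
of the map $\phi\mapsto\sy[\phi]$ is a symbol, smooth in $(w,\omega')$, with an
expansion in the terms $\lambda^{-1-j}(\log\lambda)^l$, $l\le j$.
\end{proposition}

\begin{proof}
Fix $\phi$. Then $A_-(\phi\chi e^{i\varphi_-})=e^{i\varphi_-}\beta$ with
$\beta\in S^0$ classical, and Proposition~\ref{prop:wkb} applies. The operator
$A_+$ reduces the incoming terms to $O(\lambda^{-\infty})$, since
$\pa_x\varphi_-<0$ while $\xi>0$ on $\WF'(A_+)$. It preserves the form of the
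outgoing terms. Hence
\begin{equation}\label{weak}
\sy[\phi]\sim\sum_{l\le j}\lambda^{-1-j}(\log\lambda)^l\,
\sy_{jl}[\phi](w,\hat\theta),
\end{equation}
with smooth coefficients, and with remainders estimated in $L^2(dw)$. Since $T$
is bounded on every $H^s$, all derivatives of $\sy[\phi]$ in $(w,\theta)$ are
polynomially bounded in $\lambda$. By interpolation, as in
\cite[Proposition~18.1.4]{Ho}, \eqref{weak} is an expansion of symbols. In
particular $\sy[\phi]\in S^{-1}$. By the closed graph theorem
$\phi\mapsto\sy[\phi]$ is continuous from $C^\infty(\TT)$ to $S^{-1}$. This
proves the first assertion.

Now suppose that $p_\pm$ are not related. A $\theta$-derivative of
$\chi e^{i\varphi_-}$ has the same form, with another symbol in $S^0$ in place
of $\chi$. For $a\in S^0$ and $s\ge0$ we have
$\|e_\nn e^{i\varphi_-}a\|_{H^s}\le C\lambda^s\ang\nn^s$. So
Lemma~\ref{lem:op}(2) and Proposition~\ref{prop:apriori} give
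\[
\big\|\pa_\theta^\gamma\,T(e_\nn\chi e^{i\varphi_-})\big\|_{H^s}
\le C_{s,\gamma,N}\,\lambda^s\ang\nn^{-N}\quad\text{for all }N .
\]
Consequently
\begin{equation}\label{crude}
|\pa_{w,\theta}^\gamma\sy_\nn|\le C_{\gamma,N}\,\lambda^{C_\gamma}\ang\nn^{-N},
\end{equation}
where $C_\gamma$ does not depend on $N$. Apply Lemma~\ref{lem:interp} to
$\lambda\,\sy[\phi]$, with values in the space of $C^k$ functions of
$(w,\hat\theta)$, for each $k$. Its hypotheses are \eqref{crude} and
\eqref{weak}. It shows that the $\sy_{jl}$ have smooth kernels, and that the
expansion of $\sy(w,\omega',\theta)$ holds with all derivatives in
$(w,\omega',\hat\theta)$. By \eqref{crude} and
\cite[Proposition~18.1.4]{Ho}, it may be differentiated in $\lambda$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fio}]
Summing \eqref{series} gives \eqref{kernel}, with
\[
a(w,w',\theta)=\sy(w,\omega',\theta)\,\frac{c(w',\theta)}{x'^f\mu(w')} .
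\]
This has the required expansion. The phase is nondegenerate, because
$\pa_\yy\pa_\theta\varphi_+$ is invertible.

To compute $a_{00}$, apply \eqref{lead} and \eqref{flux} with
$\beta_0=\sigma(A_-)\chi\phi$. For fixed $\omega'$ the map $\yy'\mapsto\yy_-$
has Jacobian $|\det\pa_\yy\pa_\theta\varphi_-|$. Recalling that
$\mu_0\,dz=\sqrt{\det h_0}\,dk_y$, we find
\[
\sy_{00}[\phi]=\frac{\sigma(A_+)\,\alpha_+}{2\hat\kappa\sqrt{\det h_0}}
\int e^{-i\pi\nu_y}(z_+,z_-)\,
\frac{\sigma(A_-)\,\chi\,\alpha_-\,x'^f\mu}
{|\det\pa_\yy\pa_\theta\varphi_-|}\,\phi(\omega')\,d\omega' .
\]
The integrand is evaluated at the point $w'=(\yy',\omega')$ for which
$\yy_-(w',\theta)=\yy_+(w,\theta)$. The kernel of $e^{-i\pi\nu_y}$ is smooth
there, as $z_\pm$ are not related. Where $\sigma(A_-)\ne0$, we have $\chi=1$
and the leading term of $c$ is $|\det\pa_\yy\pa_\theta\varphi_-|$. This gives
\eqref{symbol}.
\end{proof}

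\section{The geometric theorem}\label{sec:geo}

\begin{proposition}\label{prop:map}
Let $T$ be as in \S\ref{sec:kernel}, and let $s\in\RR$ and $P_\pm\in\A_\pm$.
\begin{enumerate}
\item There are finitely many $P_i\in\A_-$ such that
$\|P_+Tv\|_{H^s}\le C\sum\|P_iv\|_{H^{s-1}}$.
\item If $v\in H^{s-1}$, then $TP_-v$ is a finite sum of terms $P_iv_i$ with
$P_i\in\A_+$ and $v_i\in H^s$.
\item In the situation of Theorem~\ref{thm:fio}, $P_+TP_-$ maps $H^{s-1}$ to
$H^s$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:op}(1) and Proposition~\ref{prop:symbols}, the norm of
$P_+\Op_+(\sy_\nn)$ from $H^{s-1}$ to $H^s$ grows polynomially in $\nn$. In
case (3) it decreases rapidly. The norm of $\Op_-(e_\nn\bar c)^*P_-$ on
$H^{s-1}$ grows polynomially. So (3) follows from \eqref{series}.

For (1), replace $v$ by $Av$, where $A\in\Psi^0$ has small microsupport and is
microlocally the identity on $\WF'(A_-)$. This changes $T$ by a smoothing
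operator. The adjoint of Lemma~\ref{lem:op}(2) gives
\[
\nn^\gamma\Op_-(e_\nn\bar c)^*Av=\sum_i\Op_-(a_i)^*\,\overline{e_\nn}\,P_iv,
\]
with $a_i\in S^0$ and $P_i\in\A_-$ depending on $\gamma$. Multiplication by
$e_\nn$ has norm $O(\ang\nn^{|s-1|})$ on $H^{s-1}$. Taking $|\gamma|$ large
therefore makes \eqref{series} converge, with the stated bound.

The adjoint $E^*$ is the backward solution operator, and time reversal
exchanges incoming and outgoing rays. So (1) applies to $T^*$ and gives
\[
\|P_-^*T^*v'\|_{H^{1-s}}\le C\sum\|P_i^*v'\|_{H^{-s}},\qquad P_i\in\A_+ .
\]
Now (2) follows from the Hahn--Banach theorem.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:geo} and~\ref{thm:coiso}]
Fix $p$ over $q$, and a point $\rho_+\in\F_{+,p}$ close to the edge. For a
small $\delta>0$, let $\chi(t)$ vanish for $t\le-3\delta$ and equal $1$ for
$t\ge-2\delta$. Then $\chi u=Ev$, where $v=[\Box,\chi]u$.

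The set $\Sigma=\Fd_{-,q}\cap\{-3\delta\le t\le-2\delta\}$ is compact modulo
dilations. Choose finitely many $A_j\in\Psi^0$, supported in
$-4\delta<t<-\delta$, whose sum is microlocally the identity near $\Sigma$.
Each $A_j$ is to be microsupported in a neighborhood of a point
$\rho_j\in\Sigma$, and these neighborhoods may be taken as small as we please.

The distribution $\chi u-\sum EA_jv$ vanishes for $t<-4\delta$, and $\Box$ of
it is smooth along $\Fd_{-,q}$. By the propagation theorem it is itself smooth
along $\Fd_{-,q}$. For $t>-\delta$ it is an admissible solution, so by
Theorem~\ref{thm:mvw}(1) it is smooth along $\Fd_{+,q}$. It therefore suffices
to consider each $EA_jv$ near $\rho_+$. Let $A_-$ be microlocally the identity
on $\WF'(A_j)$, and let $A_+$ be elliptic at $\rho_+$, both with small
microsupport. Then $A_+EA_jv=TA_jv$ modulo $C^\infty$.

Suppose $u$ is coisotropic relative to $H^s$ on $\Fd_{-,q}$. Since
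$[\Box,\chi]$ has order one, $\A_-A_jv\subset H^{s-1}$. By
Proposition~\ref{prop:map}(1), $u$ is coisotropic relative to $H^s$ at
$\rho_+$. Suppose instead that $u$ is nonfocusing. Then $A_jv$ is a finite sum
of terms $P_-v'$ with $P_-\in\A_-$ and $v'\in H^{s-1}$. By
Proposition~\ref{prop:map}(2), $u$ is nonfocusing relative to $H^s$ at
$\rho_+$. Time reversal gives the converse statements, which completes the
proof of Theorem~\ref{thm:coiso}.

Finally assume the hypotheses of Theorem~\ref{thm:geo}. If the ray through
$\rho_j$ is geometrically related to $p$, choose $\WF'(A_j)$ disjoint from
$\WF^su$. Then $A_jv\in H^{s-1}$. So $EA_jv$ is in $H^s$ along $\Fd_{-,q}$, and
hence along $\Fd_{+,q}$ by Theorem~\ref{thm:mvw}(1). If the ray is not related
to $p$, choose the microsupports so small that Theorem~\ref{thm:fio} applies.
As just noted, $A_jv$ is a finite sum of terms $P_-v'$ with $v'\in H^{s-1}$.
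So $TA_jv\in H^s$, by Proposition~\ref{prop:map}(3). Thus
$\rho_+\notin\WF^su$.
\end{proof}

\section{Application to the fundamental solution}\label{sec:fund}

\begin{proof}[Proof of Corollary~\ref{cor:fund}]
Translate time so that $q$ lies over $t=0$, and call the pole $w'$. After the
time of the pole, $u_o=E\delta_{w'}$. By Lemma~\ref{lem:phase}, $\Fd_{-,q}$
contains only one direction $\rho_-$ over $w'$. Let $A_-$ be microlocally the
identity near $\rho_-$, with small microsupport. Then
$E(\operatorname{Id}-A_-)\delta_{w'}$ is smooth along $\Fd_{-,q}$, and hence
along $\Fd_{+,q}$ by Theorem~\ref{thm:mvw}(1). So, microlocally near a point
of $\F_{+,p_+}$, $u_o$ is given by \eqref{kernel} with $w'$ fixed.

The phase is still nondegenerate. By \eqref{phase}, its Hessian in $\eta$ is
\[
x\,\pa_\eta^2\kappa(y,\theta)+x'\,\pa_\eta^2\kappa(y',\theta)
+O\big((x^2+x'^2)/\lambda\big).
\]
This is negative definite when $\delta_0$ is small. Hence the Lagrangian is
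the conormal bundle of a hypersurface. There are $b+1$ phase variables and the
amplitude has order $-1$, so the order of the distribution is
\[
m=-1+\frac{b+1}2-\frac{n+1}4 .
\]
For the direct front, $b+1$ is replaced by $n=b+1+f$.

A Lagrangian distribution of order $m$ on $M^\circ$ lies in
$B^{-m-(n+1)/4}_{2,\infty}$. It does not lie in $H^{-m-(n+1)/4}$ at points
where its principal symbol is nonzero \cite[\S25.1]{Ho}. Since
$-m-(n+1)/4=s_0$, statements (1) and (2) follow from \eqref{symbol}. In case
(3), $a_{00}$ vanishes on the critical set near the point considered. An
integration by parts then reduces the amplitude to order $-2+\epsilon$, for
every $\epsilon>0$.
\end{proof}

Case (2) does occur. If $(Z,k_y)$ is a circle of length $L$, summing the
Fourier series gives
\[
e^{-i\pi\nu_y}(z,z')=\frac iL\,
\frac{\sin(2\pi^2/L)}{\cos(2\pi^2/L)-\cos(2\pi(z-z')/L)}
\]
at unrelated points. This never vanishes unless $2\pi/L$ is an integer. Now
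$u_o$ is smooth on the incoming rays related to $p_+$, and it is nonfocusing
relative to $H^s$ for every $s<s_0$ \cite[\S1.1 and \S14]{MVW}. Taking $s$
close to $s_0$, we see that for no $\epsilon>0$ can $\WF^s$ be replaced by
$\WF^{s+\epsilon}$ in the conclusion of Theorem~\ref{thm:geo}.

\appendix
\section{Interpolation of asymptotic expansions}

\begin{lemma}\label{lem:interp}
Let $\mathsf B$ be a Banach space, and let
$S_\lambda:C^\infty(\TT)\to\mathsf B$, $\lambda\ge2$, be continuous linear
maps. Suppose that, for some $C_0$ and all $N$,
\begin{equation}\label{A1}
\|S_\lambda e_\nn\|\le C_N\lambda^{C_0}\ang\nn^{-N}.
\end{equation}
Suppose also that for each $\phi$ there are elements $c_{jl}\phi\in\mathsf B$
such that, for all $J$,
\[
R_{J,\lambda}\phi:=S_\lambda\phi-\sum_{l\le j<J}
\lambda^{-j}(\log\lambda)^l\,c_{jl}\phi=O(\lambda^{-J+1/2}).
\]
Then for all $j,l,J$ and $N$,
\[
\|c_{jl}e_\nn\|\le C\ang\nn^{-N},\qquad
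\|R_{J,\lambda}e_\nn\|\le C\lambda^{-J+1}\ang\nn^{-N}.
\]
\end{lemma}

\begin{proof}
The $c_{jl}$ are successively pointwise limits of continuous linear maps. By
the Banach--Steinhaus theorem they are continuous, and the family
$\lambda^{J-1/2}R_{J,\lambda}$ is equicontinuous. Thus, for some $N_J$,
\begin{equation}\label{A2}
\|R_{J,\lambda}e_\nn\|\le C\lambda^{-J+1/2}\ang\nn^{N_J}.
\end{equation}

Let $p(\lambda)=\sum_{l\le j<J}\lambda^{-j}(\log\lambda)^lp_{jl}$, with
$p_{jl}\in\mathsf B$. The functions $s^{-j}(\log s)^l$ are linearly
independent on $[1,2]$. Applying this to $p(\Lambda s)$ gives
\[
\|p_{jl}\|\le C\Lambda^j(\log\Lambda)^j
\sup_{\Lambda\le\lambda\le2\Lambda}\|p(\lambda)\|,\qquad\Lambda\ge2 .
\]
Take $p(\lambda)=(S_\lambda-R_{J,\lambda})e_\nn$. By \eqref{A1} and
\eqref{A2}, for $j<J$,
\[
\|c_{jl}e_\nn\|\le C_N\big(\Lambda^{J+C_0}\ang\nn^{-N}
+\Lambda^{-1/4}\ang\nn^{N_J}\big).
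\]
Put $\Lambda=2\ang\nn^L$, and choose first $L$ and then $N$ large. This proves
the first estimate. Together with \eqref{A1}, it shows that
$\|R_{J,\lambda}e_\nn\|\le C_N\lambda^{|C_0|}\ang\nn^{-N}$ for all $N$. Take a
geometric mean of this bound and \eqref{A2}, with weight close to $1$ on
\eqref{A2}, and then let $N$ be large. This gives the second estimate.
\end{proof}

\end{document}
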